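\documentclass[a4paper,amsfonts,amssymb,amsmath,reprint,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\newtheorem{result}{Result}

\begin{document}

\title{The role of particle creation in the holographic big rip and an exact condition for the little rip}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Irreversible particle creation has been proposed as a way to turn the big rip of Granda-Oliveros holographic dark energy into a little rip. We determine when it does so, for any spatial curvature and for a class of entropies that includes those of Bekenstein-Hawking, Kaniadakis and Barrow. The usual creation rates fail. For arbitrary non-negative rates depending on the Hubble parameter and the scale factor, almost every solution that expands without bound still ends in a big rip. This remains true when the rates decrease with the matter density, up to a threshold that we show to be optimal. For a class of creation pressures driven by the motion of the apparent horizon, we then obtain a necessary and sufficient condition for a little rip. It is an integral test on the creation law alone. A pressure proportional to $-(\dot H-k/a^2)^2$ passes the test for every positive coefficient, and all its solutions with unbounded Hubble parameter approach $\dot H=\alpha H$ with the same explicit $\alpha$. No tuning of parameters or initial data is needed.
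\end{abstract}

\maketitle

\section{Introduction}

A cosmological constant gives a simple prediction for the distant future, namely de Sitter expansion. The preference for evolving dark energy reported by DESI \cite{desi} has renewed interest in models with other fates. One of these is the big rip, where the scale factor $a$ and the Hubble parameter $H$ diverge at a finite time \cite{not}. Another is the little rip, where they diverge only as $t\to\infty$ \cite{fls}.

Holographic dark energy (HDE) relates the dark energy density to an infrared length and its associated entropy \cite{cohen,li}. With the Granda-Oliveros (GO) cutoff \cite{go} this length is built from $H$ and $\dot H$, and the resulting big rip is hard to soften. Trivedi and Scherrer \cite{ts} showed that, in a flat universe containing only HDE, a little rip requires a specially adjusted relation between density and cutoff. Related conclusions were reached in Refs.~\cite{brevik24,bidlan}, and adiabatic torsion was recently found not to prevent the singularity \cite{torsion}.

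Cruz, Lepe and Saavedra \cite{cls} studied the effects of spatial curvature and of the Kaniadakis \cite{kan,drepanou} and Barrow \cite{barrow} entropies, and found that the singularity survives. They observed that a little rip with $\dot H=\alpha H$ requires an additional density
\begin{equation}
\rho_{\rm correc}=3(1-\beta_1)H^2-3\alpha\beta_2H, \label{eq:corr}
\end{equation}
where $\beta_{1,2}$ are the GO parameters. On the basis of a scaling argument, they proposed that irreversible particle creation \cite{prigogine,clw}, for instance at a rate $\Gamma\propto H$, supplies this density and gives a robust little rip. They did not solve the coupled equations, so it was left open whether the created matter actually approaches (\ref{eq:corr}).

Several neighboring mechanisms are known. Particle production can halt the growth of a phantom fluid \cite{baushev,dimo}, and thermal radiation can soften its singularity \cite{eyt}. Dark sector interactions can replace the big rip of Ricci HDE by a de Sitter or Minkowski state \cite{bouhmadi}. Pressures depending on $H$ and its derivatives were studied in Ref.~\cite{inhom}, and viscous fluids with a little rip were constructed in Ref.~\cite{viscous}. To our knowledge, no earlier work determines which creation laws produce a little rip with the GO cutoff.

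Here we answer this question for two broad classes of laws. For the first, which contains every rate $\Gamma(a,H)\ge0$, a little rip can occur only on a set of initial data of measure zero. The proposal of Ref.~\cite{cls} therefore fails for the rates suggested there. In the second class creation responds to $\dot H$, and we find an exact criterion for the little rip. A simple law in this class generates (\ref{eq:corr}) dynamically. We work with Friedmann-Lema\^itre-Robertson-Walker metrics of curvature $k=0,\pm1$, in natural units with $8\pi G=1$.

Section~\ref{sec:model} sets up the equations. Section~\ref{sec:nogo} establishes the persistence of the big rip. In Sec.~\ref{sec:little} we derive the condition for a little rip, and in Sec.~\ref{sec:quad} we apply it to a quadratic creation pressure. Section~\ref{sec:final} contains our conclusions.

\section{Curvature, generalized entropy and matter creation}
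\label{sec:model}

We use the curved GO cutoff of Ref.~\cite{cls}, $L=(3X)^{-1/2}$, with
\begin{equation}
X=\beta_1H^2+\beta_2\dot H+\beta_3\frac{k}{a^2}.
\end{equation}
Here $0<\beta_1<1$, $\beta_2>0$ and $\beta_3$ is arbitrary. An entropy $S(L)$ gives a density $\rho_{de}\propto SL^{-4}$, which we write as $\rho_{de}=F(X)$. The Bekenstein-Hawking (BH) entropy corresponds to $F=3X$. In that case a flat universe without matter obeys $\dot H=\lambda H^2$, where
\begin{equation}
\lambda\equiv\frac{1-\beta_1}{\beta_2}>0,
\end{equation}
and reaches a big rip with $H\propto a^\lambda$.

We allow any positive $C^2$ function $F$ on an interval $X>X_*\ge0$ such that
\begin{equation}
0<F_X\le3,\qquad F\to\infty,\qquad \frac{F}{3X}\to c\in[0,1], \label{eq:F}
\end{equation}
where $F_X=dF/dX$ and the limits refer to $X\to\infty$. The BH and Kaniadakis entropies satisfy (\ref{eq:F}) with $c=1$, and the Barrow entropy does so with $c=0$ (see Appendix~\ref{app:entropy}).

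Matter consists of $n\ge1$ fluids with pressures $p_i=(\gamma_i-1)\rho_i$ and constants $\gamma_i>0$. They are created at rates $\Gamma_i\ge0$, the sign required by the second law, and have creation pressures $-\gamma_i\rho_i\Gamma_i/(3H)$ \cite{prigogine,clw}. The evolution is governed by
\begin{align}
3H^2+\frac{3k}{a^2}&=\sum_i\rho_i+F(X),\label{eq:fried}\\
\dot\rho_i&=\gamma_i(\Gamma_i-3H)\rho_i.\label{eq:cont}
\end{align}
The remaining Einstein equation fixes the dark energy pressure. By a solution we mean one that is continued to the future for as long as it is regular and satisfies $H>0$, $\rho_i>0$ and $X>X_*$. The subscript zero denotes an arbitrary initial instant.

Curvature is conveniently handled with the variables
\begin{equation}
\chi=\frac{k}{a^2},\qquad Y=h^2=H^2+\chi,\qquad v=\dot H-\chi.
\end{equation}
Equation (\ref{eq:fried}) gives $Y>0$, and $1/h$ is the radius of the apparent horizon. The total density and pressure add up to $-2v$, so $v>0$ is the phantom regime. With primes denoting derivatives with respect to $N=\ln(a/a_0)$, we have
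\begin{equation}
Y'=2v,\quad \chi'=-2\chi,\quad X=\beta_1Y+\beta_2v+b\chi, \label{eq:kin}
\end{equation}
where $b=\beta_2+\beta_3-\beta_1$. Since $F$ is invertible, Eqs.~(\ref{eq:fried}) and (\ref{eq:cont}) become
\begin{align}
Y'&=\frac{2}{\beta_2}\Big[F^{-1}\Big(3Y-\sum_i\rho_i\Big)-\beta_1Y-b\chi\Big],\label{eq:Y}\\
(\ln\rho_i)'&=\gamma_i\Big(\frac{\Gamma_i}{H}-3\Big).\label{eq:lnrho}
\end{align}

\section{Persistence of the big rip under matter creation}
\label{sec:nogo}

Consider first the BH entropy and one fluid with $\Gamma=gH$, where $g$ is constant. Then $\rho\propto a^m$ with $m=\gamma(g-3)$, and Eq.~(\ref{eq:Y}) is linear:
\begin{equation}
Y'=2\lambda Y-\frac{2}{\beta_2}\Big(\frac{\rho}{3}+b\chi\Big). \label{eq:linear}
\end{equation}
Its solutions are combinations of $a^{2\lambda}$, $a^m$ and $a^{-2}$, with an extra factor $\ln a$ if $m=2\lambda$. If $H$ is unbounded, it grows at least as a positive power of $a$, and the remaining time $\int dN/H$ is finite. Thus $\Gamma\propto H$ gives no little rip for any initial data.

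Other rates do admit one. For the BH entropy with $k=0$, the density (\ref{eq:corr}) and $\dot H=\alpha H$ solve the equations if, at large $H$,
\begin{equation}
\Gamma=3H+\frac{\alpha}{\gamma}\,\frac{2\lambda H-\alpha}{\lambda H-\alpha}. \label{eq:tuned}
\end{equation}
We now show that such solutions are exceptional, however the function $\Gamma(H)$ is chosen.

\subsection{Arbitrary creation rates}

Let $F$ satisfy (\ref{eq:F}), and let $\Gamma_i(a,H,\rho_1,\dots,\rho_n)\ge0$ be $C^1$ functions such that
\begin{equation}
\sum_i\gamma_i\rho_i\frac{\partial\Gamma_i}{\partial\rho_i}\ge-\mu H,\qquad 0\le\mu<2\lambda, \label{eq:feedback}
\end{equation}
for a constant $\mu$. Every rate $\Gamma_i(a,H)$ satisfies this with $\mu=0$, whatever its growth. So does every rate that increases with the density of its own species.

In the coordinates $(Y,\ln\rho_1,\dots,\ln\rho_n)$, the divergence of the vector field (\ref{eq:Y})--(\ref{eq:lnrho}) is
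\begin{equation}
\frac{2}{\beta_2}\Big(\frac{3}{F_X}-\beta_1\Big)+\sum_i\frac{\gamma_i\rho_i}{H}\frac{\partial\Gamma_i}{\partial\rho_i}\ge\delta,
\end{equation}
where $\delta\equiv2\lambda-\mu>0$. The evolution from $0$ to $N$ is injective on the data for which it is defined. By Liouville's formula, it multiplies volumes by at least $e^{\delta N}$. We compare this growth with the volume available to slowly expanding solutions.

Fix $a_0$ and a compact set $\mathcal C$ of initial data, on which $\rho_i\ge\rho_{\min}>0$. For an integer $j\ge1$, let $\mathcal C_j\subset\mathcal C$ consist of the data whose solution reaches $N=j$ with
\begin{equation}
Y(j)\le\Lambda_j\equiv\frac{e^{\delta j}}{j^{\,n+2}}.
\end{equation}
The condition $\Gamma_i\ge0$ bounds each density from below, and the Friedmann constraint bounds it from above:
\begin{equation}
\ln\rho_{\min}-3\gamma_ij\le\ln\rho_i(j)\le\ln(3\Lambda_j).
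\end{equation}
Each of these intervals has length at most $Cj$, with $C$ independent of $j$. The image of $\mathcal C_j$ therefore lies in a box of volume at most $\Lambda_j(Cj)^n$, and
\begin{equation}
{\rm vol}(\mathcal C_j)\le e^{-\delta j}\Lambda_j(Cj)^n=\frac{C^n}{j^2}.
\end{equation}
These volumes have a finite sum. By the Borel-Cantelli lemma, almost every point of $\mathcal C$ belongs to only finitely many $\mathcal C_j$. The space of data is a countable union of compact sets. Hence, outside a set of measure zero, every solution with $a\to\infty$ satisfies $Y(j)>\Lambda_j$ for all large $j$.

To control $Y$ between integers, note that $X>0$ and Eq.~(\ref{eq:kin}) imply
\begin{equation}
Y'>-\frac{2\beta_1}{\beta_2}\Big(Y+\frac{|b\chi_0|}{\beta_1}\Big).
\end{equation}
In one e-fold the quantity in parentheses thus retains at least a fraction $e^{-2\beta_1/\beta_2}$ of its value. Since $\chi$ is bounded, we obtain for all large $N$
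\begin{equation}
H^2\ge{\rm const}\times\frac{e^{(2\lambda-\mu)N}}{N^{n+2}}, \label{eq:lower}
\end{equation}
with a positive constant. Then $H\to\infty$ and $\int dN/H$ converges, which proves the following statement.

\begin{result}\label{res:nogo}
Assume (\ref{eq:F}) and (\ref{eq:feedback}), with any curvature and any number of fluids. Outside a set of initial data $(H_0,\rho_{i0})$ of Lebesgue measure zero, every solution with $a\to\infty$ obeys (\ref{eq:lower}) and ends in a big rip. In particular, the data leading to a little rip or to asymptotic de Sitter expansion have measure zero.
\end{result}

For $\mu=0$, the bound (\ref{eq:lower}) shows that creation cannot even lower the exponent in $H\propto a^\lambda$. The threshold in (\ref{eq:feedback}) is optimal: Appendix~\ref{app:sharp} gives a rate with $\mu=2\lambda$ for which an open set of data leads to a little rip.

\section{Exact condition for a little rip}
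\label{sec:little}

By Result~\ref{res:nogo}, a robust little rip needs a creation rate that falls sufficiently fast as matter accumulates. The GO cutoff offers a natural way to achieve this. At fixed $a$ and $H$, Eq.~(\ref{eq:fried}) shows that adding matter lowers $\dot H$. A creation process driven by $\dot H$ therefore regulates itself.

We take one fluid with creation pressure $p_c=-P(h,v)/3$, so that
\begin{equation}
\rho'=P(h,v)-3\gamma\rho,\qquad \Gamma=\frac{HP}{\gamma\rho}. \label{eq:P}
\end{equation}
Conserved matter with the same $\gamma$ may be counted in $\rho$. We assume that $P$ is locally Lipschitz, is $C^1$ for $v>0$, and has the following properties.
\begin{enumerate}
\item[(a)] $P\ge0$ and $P(h,0)=0$. Thus creation stops when the apparent horizon is stationary.
\item[(b)] For $v>0$, the ratio $P/v$ is positive and non-decreasing in $v$.
\end{enumerate}
There is then a unique positive $C^1$ function $\phi(h)$ with
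\begin{equation}
P\big(h,\phi(h)\big)=Ah^2,\qquad A\equiv9\gamma(1-c\beta_1). \label{eq:phi}
\end{equation}
It is the value of $v$ at which creation balances the dilution of a density $3(1-c\beta_1)h^2$. Our last assumption is a regularity condition, satisfied by any power law.
\begin{enumerate}
\item[(c)] The slope $d\ln\phi/d\ln h$ is bounded at large $h$.
\end{enumerate}

Property (b) gives
\begin{equation}
\begin{aligned}
P&\le Ah^2v/\phi &&\text{for } 0\le v\le\phi,\\
P&\ge Ah^2v/\phi &&\text{for } v\ge\phi.
\end{aligned}\label{eq:star}
\end{equation}
We will show that the fate of the universe is decided by
\begin{equation}
\mathcal I=\int^\infty\frac{dh}{\phi(h)}.
\end{equation}
This has the form of the known test $\int dH/\dot H$ \cite{fls,ts}. That test requires $\dot H$ as a function of $H$, which here depends on the unknown solution, whereas $\phi$ is obtained algebraically from $P$.

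If $A$ is replaced by $\tilde A>A$, Eq.~(\ref{eq:star}) shows that the new function lies between $\phi$ and $(\tilde A/A)\phi$. The convergence of $\mathcal I$ is therefore independent of $A$, and is a property of the creation law alone.

\subsection{Energy balance}

We first bound the growth of $h$, using the fact that the created matter can never exceed the total density $3h^2$. Let $M(t)$ be the maximum of $h$ on $[t_0,t]$. This function is locally Lipschitz. At almost every time, either $\dot M=0$, or else $M=h$ and $\dot M=\dot h=Hv/h$.

By (a) and (\ref{eq:star}), $P\ge Ah^2(v/\phi-1)$ for every real $v$. Using this in the second case and $P\ge0$ in the first, we find
\begin{equation}
\frac{HP}{M^3}\ge A\Big(\frac{\dot M}{\phi(M)}-\frac{H}{M}\Big).
\end{equation}
We also have $\rho\le3M^2$ and $H/M\le\nu\equiv(1+|\chi_0|/h_0^2)^{1/2}$. Equation (\ref{eq:P}) then gives
\begin{equation}
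\frac{d}{dt}\frac{\rho}{M^3}\ge\frac{A\dot M}{\phi(M)}-(A+9\gamma)\nu-\frac{9\dot M}{M^2}.
\end{equation}
Integrating and using $0<\rho/M^3\le3/M$, we obtain
\begin{equation}
A\int_{h_0}^{M(t)}\frac{dh}{\phi(h)}\le\frac{9}{h_0}+(A+9\gamma)\nu\,(t-t_0). \label{eq:budget}
\end{equation}
If $\mathcal I=\infty$, neither $h$ nor $H$ can become unbounded in a finite time. The only property of dark energy used here is $\rho_{de}\ge0$, so this conclusion holds for any cutoff.

\subsection{The phantom regime}

We next show that $H$ does grow without bound. Differentiating $3Y=\rho+F(X)$ and using (\ref{eq:kin}) and (\ref{eq:P}) yields
\begin{equation}
\beta_2F_Xv'=3\gamma\rho-P+2(3-\beta_1F_X)v+2bF_X\chi. \label{eq:master}
\end{equation}
Define $D(Y)=3Y-F(\beta_1Y)$, whose derivative is at least $3(1-\beta_1)>0$. Let $\mathcal U$ be the open set of states with
\begin{equation}
\begin{gathered}
v>0,\qquad \beta_1Y-|b\chi|>X_*,\\
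\gamma D(Y)>(3\gamma+2)|b\chi|.
\end{gathered}\label{eq:U}
\end{equation}
For the BH entropy with $k=0$, this is simply the region $\dot H>0$. In general, the last two conditions hold for all sufficiently large $Y$, because $|\chi|\le|\chi_0|$. Large $Y$ and small $v>0$ give $\rho>0$, so $\mathcal U$ is not empty. Every solution with unbounded $H$ enters $\mathcal U$, since it has $Y'>0$ at arbitrarily large values of $Y$.

No solution leaves $\mathcal U$. While $v>0$, $Y$ increases and $|\chi|$ does not, so the last two conditions persist. For the same reason $H$ and $X-X_*$ stay bounded away from zero, and $\rho'\ge-3\gamma\rho$ keeps $\rho$ positive. At a first zero of $v$ we would have $P=0$ and $\rho\ge D(Y)-3|b\chi|$. Equation (\ref{eq:master}) would then give
\begin{equation}
\beta_2F_Xv'\ge3\big[\gamma D(Y)-(3\gamma+2)|b\chi|\big]>0,
\end{equation}
which is impossible when $v$ reaches zero from above.

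Suppose that $Y$ were bounded along a solution in $\mathcal U$. Since $F(X)<3Y$ and $F\to\infty$, $X$ would stay in a compact subinterval of $(X_*,\infty)$. The solution would then exist for all $N$, with $v$ bounded and, by (\ref{eq:master}), $v'$ bounded. A positive integrable function with bounded derivative tends to zero, and $v=Y'/2$ is integrable, so $v\to0$. It would follow that $P\to0$ and, from (\ref{eq:P}), that $\rho\to0$. The Friedmann constraint would give $D(Y)\to0$, although $D$ is positive and increasing. Therefore $h$ and $H$ tend to infinity on every solution in $\mathcal U$.

If $\mathcal I=\infty$, the bound (\ref{eq:budget}) shows that this takes an infinite time, during which $a\to\infty$. Every solution in $\mathcal U$ is then a little rip.

\subsection{Necessity of the condition}

Let $u=v/h^2=(\ln h)'$ and $\Omega=\rho/(3h^2)$. For a positive function $\psi(h)$ with bounded slope $s=d\ln\psi/d\ln h$, set $Z=v/\psi$. Equation (\ref{eq:master}) becomes
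\begin{align}
\beta_2F_X\frac{\psi}{h^2}Z'={}&9\gamma\Omega-\frac{P}{h^2}+2(3-\beta_1F_X)u\nonumber\\
&-\beta_2F_Xsu^2+2bF_X\frac{\chi}{h^2}. \label{eq:Z}
\end{align}
For $0<u\le1$ we have $X/h^2=\beta_1+\beta_2u+o(1)$ as $h\to\infty$. By (\ref{eq:F}),
\begin{equation}
\Omega=1-c\beta_1-c\beta_2u+o(1). \label{eq:Omega}
\end{equation}
In this range Eq.~(\ref{eq:Z}) reduces to
\begin{equation}
\beta_2F_X\frac{\psi}{h^2}Z'=A-\frac{P}{h^2}+O(u)+o(1), \label{eq:Z2}
\end{equation}
where $O(u)$ is uniform in $h$ and $o(1)$ is uniform in $u$.

Choose $\psi=(1/\phi+1/h^2)^{-1}$. Its slope lies between $2$ and the slope of $\phi$, so it is bounded. If $Z\le\epsilon<1$, then $u\le\epsilon$ and, by (\ref{eq:star}), $P/h^2\le A\epsilon$. For a small fixed $\epsilon$ and all large $h$, Eq.~(\ref{eq:Z2}) thus gives $Z'>0$ whenever $Z\le\epsilon$. On each solution in $\mathcal U$, $Z$ consequently stays above some constant $Z_1>0$. Since $h/H\to1$, the time remaining after a sufficiently late instant is
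\begin{equation}
\int^\infty\frac{h\,dh}{Hv}\le\frac{2}{Z_1}\int^\infty\Big(\frac1\phi+\frac1{h^2}\Big)dh,
\end{equation}
which is finite if $\mathcal I<\infty$.

When $c>0$, the inequality $F(X)<3h^2$ also bounds $u$. Then $N=\int dh/(hu)$ diverges, and the singularity is a big rip. We have established the criterion.

\begin{result}\label{res:iff}
Assume (\ref{eq:F}) and (a)--(c), with any curvature. The solutions with unbounded $H$ are exactly those that enter the non-empty, open, forward invariant set $\mathcal U$. If $\mathcal I=\infty$, all of them end in a little rip. If $\mathcal I<\infty$, all of them have $H\to\infty$ at a finite time, and for $c>0$ this is a big rip.
\end{result}

\subsection{Asymptotic expansion law}

Suppose in addition that $\phi/h^2\to0$. Fix $\epsilon\in(0,1)$ and take $\psi=h^2$ in (\ref{eq:Z}), so that $Z=u$ and $s=2$. For $u\ge\epsilon$ and large $h$ we have $v\ge\phi$. Using $\Omega<1$ and (\ref{eq:star}), we find
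\begin{equation}
\beta_2F_Xu'\le9\gamma+1+6u-\frac{Ah^2}{\phi}u\le-u.
\end{equation}
Hence $u'\le-u/(3\beta_2)$ in this range. It follows that $u$ is bounded, so $N\to\infty$ even if $c=0$. It follows also that $u$ eventually stays below $\epsilon$. Thus $u\to0$.

Now take $\psi=\phi$ in (\ref{eq:Z2}), whose error terms tend to zero. At late times its right side is at most $-A\epsilon/2$ when $Z\ge1+\epsilon$, and at least $A\epsilon/2$ when $Z\le1-\epsilon$. The coefficient of $Z'$ is positive and tends to zero, so eventually $Z'\le-1$ and $Z'\ge1$ in these two ranges, respectively. Therefore $v/\phi(h)\to1$.

Finally, (c) bounds $1/\phi$ by a power of $h$, while $\ln h=o(N)$ and $\chi\propto e^{-2N}$. Hence $\chi/\phi\to0$. Property (c) and $H/h\to1$ also give $\phi(H)/\phi(h)\to1$. Together with (\ref{eq:Omega}), this proves the following.

\begin{result}\label{res:asym}
Under the assumptions of Result~\ref{res:iff}, if $\phi/h^2\to0$, then every solution with unbounded $H$ satisfies $a\to\infty$ and
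\begin{equation}
\frac{\dot H}{\phi(H)}\to1,\qquad \Omega\to1-c\beta_1.
\end{equation}
\end{result}

As an illustration, let $P=\kappa h^r|v|^\ell$ with $\kappa>0$ and $\ell\ge1$. Then $\phi\propto h^{(2-r)/\ell}$, and the little rip occurs if and only if
\begin{equation}
r+\ell\ge2.
\end{equation}
For $2-2\ell<r<2-\ell$, the big rip survives with the modified behavior $H\propto(t_s-t)^{-\ell/(2-r-\ell)}$ near the singular time $t_s$.

\section{Quadratic creation pressure}
\label{sec:quad}

The spacetime curvature is determined by $h^2$ and $v$. A polynomial law in these quantities with dimensionless coefficients has the form $P=\kappa_0h^4+\kappa_1h^2v+\kappa v^2$. Property (a) forces $\kappa_0=\kappa_1=0$ and leaves\footnote{Production rates quadratic in curvature go back to Zel'dovich and Starobinsky \cite{zs}. If $R$ is the Ricci scalar and $\mathcal G$ the Gauss-Bonnet invariant, then $36v^2=R^2-6\mathcal G$, and $a^3\mathcal G$ is a total time derivative. This motivates (\ref{eq:quad}), but we do not derive it from quantum field theory.}
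\begin{equation}
p_c=-\frac{\kappa}{3}\Big(\dot H-\frac{k}{a^2}\Big)^2,\qquad\kappa>0. \label{eq:quad}
\end{equation}
For this law $\phi=\alpha h$, with
\begin{equation}
\alpha=3\sqrt{\frac{\gamma(1-c\beta_1)}{\kappa}}. \label{eq:alpha}
\end{equation}
By Results~\ref{res:iff} and \ref{res:asym}, every solution with unbounded $H$ is a little rip with $\dot H/H\to\alpha$. For the BH and Kaniadakis entropies $F=3X+O(1/X)$, and the constraint (\ref{eq:fried}) gives
\begin{equation}
\rho=3(1-\beta_1)H^2-3\alpha\beta_2H+o(H).
\end{equation}
The created matter thus reproduces both terms of (\ref{eq:corr}), although the law (\ref{eq:quad}) makes no reference to the GO parameters.

For the BH entropy we can also account for the solutions with bounded $H$. The equations form the polynomial system
\begin{equation}
Y'=2v,\quad\rho'=\kappa v^2-3\gamma\rho,\quad\chi'=-2\chi, \label{eq:poly}
\end{equation}
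with $v=\lambda Y-(\rho/3+b\chi)/\beta_2$. Consider a solution with $a\to\infty$ and bounded $H$. Its future limit set is compact and invariant, and lies in the region $\chi=0$, $0\le\rho\le3Y$. At a point where $Y$ is largest on this set, $Y'=0$ and $Y''\le0$. But $Y'=0$ implies $\rho=3\beta_2\lambda Y$, and then $Y''=6\gamma\lambda Y$. The maximum is therefore zero, and the solution tends to the origin.

The origin is a hyperbolic fixed point with eigenvalues $2\lambda$, $-3\gamma$ and $-2$, so its stable manifold is two-dimensional. For $k\ne0$, the flow is tangent to this manifold and transverse to the plane of initial data $\chi=\chi_0$. Their intersection is thus at most one-dimensional. For $k=0$, the corresponding data lie on the stable curve of a planar saddle. In both cases they have measure zero.

It remains to see that the little rip can be reached from a non-phantom state. For $k=0$ we have $\Omega=\beta_2(\lambda-u)$, and (\ref{eq:poly}) gives
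\begin{equation}
u'=(\lambda-u)(3\gamma+2u)-\frac{\kappa Yu^2}{3\beta_2}.
\end{equation}
Suppose that $\Omega'<0$ at some instant, which means $u'>0$. If $u\ge0$, the solution is in $\mathcal U$ or enters it immediately. If $u<0$, write
\begin{equation}
\frac{u'}{u^2}=\Big(1+\frac{\lambda}{|u|}\Big)\Big(\frac{3\gamma}{|u|}-2\Big)-\frac{\kappa Y}{3\beta_2}.
\end{equation}
The right side is initially positive, and it increases as $|u|$ and $Y$ decrease. Hence $u$ keeps increasing, $X=Y(\beta_1+\beta_2u)$ stays positive, and $u$ cannot converge to a negative value. Since $u'\to3\gamma\lambda$ as $u\to0$, the solution enters $\mathcal U$ after finitely many e-folds.

\begin{result}\label{res:quad}
For the BH entropy and the law (\ref{eq:quad}), with any curvature, every solution with $a\to\infty$ outside a set of data of measure zero ends in a little rip with $\dot H/H\to\alpha$. For $k=0$, this is the fate of every solution whose matter fraction has a negative derivative at one instant.
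\end{result}

For dust, the last condition reads $3\Omega(1-2q)>\kappa H^2(1+q)^2$, where $q$ is the deceleration parameter. Today $H^2\sim10^{-120}$ in our units, so an accelerating universe like ours satisfies it unless $\kappa$ is enormous.

\section{Conclusions}
\label{sec:final}

The effect of particle creation on the GO big rip depends on what drives the creation. A rate fixed by $a$ and $H$ can be designed to admit a little rip, as in (\ref{eq:tuned}), but almost every solution that expands without bound still ends in a big rip. Escaping this conclusion requires a rate that decreases with the matter density, and $\mu=2\lambda$ is the exact threshold in (\ref{eq:feedback}).

Creation driven by the motion of the apparent horizon can provide this dependence. Within the class (a)--(c), the little rip occurs exactly when $\int^\infty dh/\phi$ diverges. The criterion is the same for all curvatures, all admissible GO parameters and all entropies satisfying (\ref{eq:F}). The quadratic law gives the little rip sought in Ref.~\cite{cls} as an attractor, without the adjustment of the holographic density that is needed in the absence of matter \cite{ts}.

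These results concern the classical homogeneous equations with phenomenological creation laws. We have not studied inhomogeneous perturbations, laws outside the two classes, or the continuation of solutions that stop expanding or reach $X=X_*$. For the quadratic law the softening begins at $H\sim\alpha/\lambda$, which is well below the Planck scale only if $\kappa\gg1$, for GO parameters of order unity. Whether a microscopic model yields such a law remains open.

\appendix

\section{The Kaniadakis and Barrow entropies}
\label{app:entropy}

The Kaniadakis density used in Ref.~\cite{cls} is $F=3X+K^2/(3X)$, for which $F_X=3-K^2/(3X^2)$. Conditions (\ref{eq:F}) hold with $X_*=K/3$ and $c=1$. This is the branch selected in that reference, the one that reduces to the GO model as $K\to0$.

The expansion in $K$ is not needed. The full entropy $K^{-1}\sinh(KS_{\rm BH})$ gives $F=3X\sinh z/z$, where $z=\tilde K/X$ and $\tilde K\propto K$. Then
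\begin{equation}
\frac{F_X}{3}=\frac{2\sinh z}{z}-\cosh z=1-\sum_{j\ge1}\frac{(2j-1)z^{2j}}{(2j+1)!}.
\end{equation}
This function decreases from $1$ and has a single positive zero $z_*$. Conditions (\ref{eq:F}) hold with $X_*=\tilde K/z_*$ and $c=1$.

The Barrow density is $F\propto X^{1-\Delta/2}$ with $0<\Delta\le1$. Its derivative is positive and decreases to zero. Conditions (\ref{eq:F}) hold with $c=0$ and with $X_*$ defined by $F_X(X_*)=3$. Any history with $H\to\infty$ and $\dot H$ bounded below eventually stays in this range.

\section{Optimality of the threshold}
\label{app:sharp}

Take the BH entropy, $k=0$ and one fluid. Define $\sigma$ by $\rho=3(1-\beta_1)H^2e^\sigma$, and set
\begin{equation}
\frac{\Gamma}{H}=\begin{cases}3-2\lambda\sigma/\gamma,&\sigma\le0,\\ 3e^{-2\lambda\sigma/(3\gamma)},&\sigma\ge0.\end{cases}
\end{equation}
This rate is positive and $C^1$, and it satisfies $\gamma\rho\,\partial\Gamma/\partial\rho\ge-2\lambda H$. For $\sigma<0$, Eqs.~(\ref{eq:lnrho}) and (\ref{eq:linear}) give
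\begin{equation}
(\ln H^2)'=2\lambda(1-e^\sigma),\quad \sigma'=2\lambda(e^\sigma-1-\sigma).
\end{equation}
They have the first integral
\begin{equation}
H^2(e^\sigma-1-\sigma)=E>0.
\end{equation}
For every $\sigma_0<0$, the variable $\sigma$ increases to zero as $N\to\infty$. Hence $H\to\infty$, and
\begin{equation}
\frac{\dot H}{H}=\lambda(1-e^\sigma)H\to\lambda\sqrt{2E}.
\end{equation}
The divergence takes an infinite time, so the whole open set $\sigma_0<0$ leads to a little rip. Result~\ref{res:nogo} therefore cannot be extended to $\mu=2\lambda$.

\end{document}
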